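# Mimicking Chaos Control Exactly Using Neuronal Noise

Claude

*Autonomous unpublished manuscript*

Chaos control [1] has been used to regularize cardiac tissue [2] and bursting hippocampal slices [3], and its success has been taken as evidence that these preparations are chaotic. Christini and Collins [4] showed by simulation that a noise-driven, non-chaotic neuron can meet the chaos criteria of ref. [3] and respond similarly to control. Stronger statistical and closed-loop tests have since been developed [5–7], and the question of which tests can be deceived has been studied model by model [8]. Here we prove that every test based on spike times and spike-evoking stimuli can be deceived. Given a noisy interspike-interval map, chaotic or not, we construct a leaky integrate-and-fire neuron with additive white shot noise whose spike train has exactly the same probability law under every stimulation protocol. This neuron forgets its initial state completely in finite time, and it has no unstable periodic orbits when its input is removed. The construction works for any membrane time constant, and we determine the input rate it requires up to a constant factor. It follows that no finite experiment of this kind can detect chaos with a probability greater than its false-alarm level.

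The mimicry in ref. [4] was imperfect in two ways. The apparent unstable fixed points were no more frequent than in shuffled data, so the model does not deceive surrogate tests [5,6]. In addition, control removed long interspike intervals (ISIs) but left the short ones in place. Biswal and Dasgupta [8] went further with a simulated stochastic network, whose surrogate statistics and responses to control resembled those of slices. Such comparisons leave open the possibility that a better experiment would succeed.

To treat all experiments at once, we define a *protocol* as any rule, possibly randomized, that uses the past record to choose a positive delay after each spike. If no spontaneous spike occurs within that delay, a stimulus evokes one. The *record* lists the ISIs and marks each spike as spontaneous or evoked. Protocols include passive recording (infinite delay), periodic and demand pacing, proportional perturbation feedback (PPF) control [2,3], anticontrol [3] and state-point forcing [7].

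We describe a *preparation* by the conditional density $f(a|x)$ of its next spontaneous ISI. Here $a\ge0$ is the time since the last spike, and the history $x$ consists of the last $d$ entries of the record, with $d$ arbitrary. Let $S(a|x)=\int_a^\infty f$. We assume that $f$ is positive, that $f$ and $f'=\partial f/\partial a$ are jointly continuous, and that for some constants $H,h_0>0$,

$$|f'|\le Hf,\qquad f\ge h_0S. \tag{1}$$

Integrating the first inequality gives $f\le HS$.

The main example is a noisy map

$$ISI_{n+1}=\left|F(ISI_n,\dots,ISI_{n-d+1})+\sigma\eta_n\right|, \tag{2}$$

where $F$ is bounded and continuous, $\sigma>0$ is arbitrarily small, and the $\eta_n$ are independent standard logistic variables. The absolute value keeps the intervals positive. The logistic density $g$ satisfies $|g'|\le g$ and has an increasing hazard rate, so (1) holds with $H=1/\sigma$.

As the non-chaotic counterpart, we take the shot-noise integrate-and-fire neuron [9,10],

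$$\frac{dv}{dt}=-\frac{v}{\tau}+\xi(t),\qquad \xi(t)=s\sum_i A_i\,\delta(t-t_i). \tag{3}$$

The pulse times $t_i$ form a Poisson process of rate $r$, and the $A_i$ are independent exponential variables of mean one. The neuron fires when $v$ reaches a threshold $\theta(a|x)$, and every spike resets $v$ to zero. Its state is $(v,a,x)$, with $0\le v<\theta(a|x)$. The noise is additive, white and independent of the state. Only the threshold will be fitted to the preparation.

**Theorem.** *Let $f$ satisfy (1), let $\tau,s>0$, and let*

$$r\ge 64H\max(1,H\tau). \tag{4}$$

*There is a bounded, continuous, positive threshold $\theta$ with the following properties.*

*(a) Under every protocol, the neuron and the preparation, started at a spike with the same history, produce records with the same law.*

*(b) The unstimulated neuron is not chaotic. For each initial state and almost every input, all sufficiently close initial states give identical spike times, and identical states from spike $d+1$ onward. The Lyapunov exponent is therefore $-\infty$. Moreover, under a common input, all initial states merge into one trajectory after a random time whose tail decays exponentially.*

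*(c) With the input removed, the neuron never fires. If $r\tau\le4$ or $H\tau\le1/300$, it fires at most once when the input is replaced by its mean $rs$. These noise-free systems have no periodic orbits, stable or unstable.*

The proof is given in Derivations 1–6. Condition (4) does not involve $d$, $h_0$ or the instability of $F$. For $\sigma=20$ ms and $\tau=10$ ms, it asks for 3200 input pulses per second. The fluctuation $\xi-rs$ has intensity $2rs^2$, which can be made arbitrarily small, with the threshold scaling in proportion to $s$. Taking $r$ large at fixed intensity brings this fluctuation arbitrarily close in law to Gaussian white noise.

The neuron of ref. [4] fired periodically in the absence of noise. To obtain this feature, we can add a pacemaker that fires whenever $a$ reaches a fixed value $T$. The noise-free systems in (c) then fire with period $T$ from every initial state, and all states of the noisy neuron still merge. The law of an $N$-spike record changes by at most $Ne^{-h_0T}$ in total variation, since $S(T|x)\le e^{-h_0T}$.

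The theorem also has a consequence for preparations that do not satisfy (1), including those with Gaussian noise, hidden variables or drifting parameters (Derivation 7).

**Corollary.** *Consider a test consisting of a protocol, run for $N$ spikes, and a decision rule. Suppose that it reports chaos with probability at most $\alpha$ for every neuron supplied by the theorem and every initial history. Then it reports chaos with probability at most $\alpha$ for every preparation whose next spontaneous ISI has a conditional density given the record.*

To see how far this goes beyond the control observed in ref. [4], take $d=1$ and $F(y)=1+2\,\mathrm{dist}(y,\mathbb Z)$, which is the tent map on $[1,2]$. Since $|F'|=2$ almost everywhere, the noisy map (2) has Lyapunov exponent $\ln2$. It has the stationary ISI law of $|Z+\sigma\eta|$, with $Z$ uniform on $[1,2]$, because $\mathrm{dist}(Z+\sigma\eta,\mathbb Z)$ is uniform on $[0,1/2]$. The map $F$ has a flip-unstable fixed point $y^*=5/3$, and in one dimension PPF control amounts to stimulating at delay $y^*$.

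Let $\delta\le1/6$. If $ISI_n\in[y^*-\delta,y^*]$, then $F(ISI_n)\in[y^*,y^*+2\delta]$. Provided $|\sigma\eta_n|\le\delta$, the next ISI lies in the same band, and any stimulus advances the spike by at most $3\delta$. Control therefore persists for $N$ spikes with probability at least $1-2Ne^{-\delta/\sigma}$. For small $\sigma$, weak interventions collapse a band of width one to width $\delta$. They remove the short ISIs as well as the long ones, and they *raise* the mean ISI from about $3/2$ to about $5/3$. This cannot happen with independent intervals, which stimuli can only shorten. By (a), all of it happens in the non-chaotic neuron (3).

Several earlier results limit what can be inferred about chaos. Cencini *et al.* [11] gave a noisy non-chaotic map that resembles a chaotic one above the noise scale. Bickel and Bühlmann [12] and Werndl [13] established forms of observational equivalence for passively recorded processes. It is also known that stability under common noise depends on how a process is built from that noise. Examples are the Poisson embedding of point processes [14] and the regeneration construction recently discussed by Doukhan and Truquet [15]. We rely on this principle, but those constructions are free to choose how randomness enters. In (3), it enters in a prescribed physical way, as a current integrated by the membrane, and the resulting equivalence is exact under feedback.

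Finding a threshold with a given crossing-time law is the inverse first-passage problem [16]. The general existence theorem of Klump and Savov [17] assumes atomless marginals, which shot noise started from reset does not have, and it does not specify how the threshold is crossed. We need the threshold never to descend onto the voltage, so that spikes lock to input pulses. Our main technical result is that (4) permits an exact solution for which $e^{a/\tau}\theta$ is nondecreasing. The order of this rate cannot be improved (Derivation 8).

**Proposition.** *There is an absolute constant $c>0$ such that, for all $H$ and $\tau$, some preparation satisfying (1) requires $r\ge cH\max(1,H\tau)$ in any neuron (3) that reproduces it with $e^{a/\tau}\theta$ nondecreasing.*

These results do not show that hippocampal slices are non-chaotic, and they do not concern the FitzHugh-Nagumo equations used in ref. [4]. Our threshold is designed from $f$, and the time needed for distant states to merge may be very long. Chaos control does reveal real structure, namely the response of the next ISI *averaged over the noise*. It cannot reveal whether nearby states separate under the *same* noise. In our neuron, a small change of history leaves the next spike in place for most inputs and moves it by a finite amount for a few, much as in so-called stable chaos [18]. Deciding between the two mechanisms requires further assumptions or further access, such as subthreshold recording or the replay of a fixed input [19].

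## DERIVATIONS

**1. The distance to threshold and a birth-death chain.** Fix $x$ and measure voltage in units of $s$. Given $b_0>0$ and a continuous function $D(a)\ge0$, define $b=\theta/s$ by

$$b'=D-b/\tau,\qquad b(0)=b_0 .$$

Let $U(a)$ be the solution of (3) from reset, ignoring the threshold, and let $Y=b-U$. Between pulses $Y'=D-Y/\tau$, so $Y$ stays positive. The neuron thus fires only at a pulse with $A_i\ge Y$. Write $E_a$ for expectation restricted to the event that it has not fired by time $a$. For smooth $\varphi$,

$$\frac{d}{da}E_a\varphi(Y)=E_a\Big[\big(D-\tfrac Y\tau\big)\varphi'(Y)+r\int_0^Ye^{-(Y-u)}\varphi(u)\,du-r\varphi(Y)\Big]. \tag{5}$$

In the manner of the Poisson representation [20], set $m_k(a)=E_a[e^{-Y}Y^k/k!]$ for $k\ge0$, and $m_{-1}=0$. Then (5) gives

$$m_k'=D(m_{k-1}-m_k)+\Big(r+\frac{k+1}{\tau}\Big)m_{k+1}-\Big(r+\frac k\tau\Big)m_k. \tag{6}$$

The firing-time density is $rm_0$, and the survival probability is $\sum_k m_k$.

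Equation (6) is the forward equation of a chain with birth rate $D$ and death rate $r+k/\tau$, which is absorbed on stepping below zero. Its initial law is Poisson with mean $b_0$. The $m_k$ are the probabilities of this chain. Indeed, any nonnegative solution dominates the minimal one, the chain does not explode, and both solutions have total mass one when the absorbed mass is included.

Two such chains can be coupled to agree until their initial states or their births differ. Hence

$$|m_k(a)-\tilde m_k(a)|\le|b_0-\tilde b_0|+\int_0^a|D-\tilde D|. \tag{7}$$

**2. Log-concavity.** Call a nonnegative sequence log-concave if $m_im_j\ge m_{i-1}m_{j+1}$ whenever $i\le j$. This property is preserved by limits, by restriction to an interval, by multiplication by a geometric sequence and by convolution with another log-concave sequence [21]. We claim that $(m_k(a))$ is log-concave for all $a$.

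The initial Poisson law is log-concave. The chain combines three mechanisms, which we first consider separately. Births convolve the sequence with a Poisson law. Deaths at rate $r$ convolve it with a reflected Poisson law and restrict it to $k\ge0$. Deaths at rate $k/\tau$ replace $P(z)=\sum m_kz^k$ by $P(1-p+pz)$ for some $p\in(0,1)$.

For the third mechanism, rescaling and truncation reduce the claim to the known fact [22] that $P(z)\mapsto P(1+z)$ preserves log-concavity of polynomial coefficients. To verify it, let $\hat m_k=\sum_n\binom nk m_n$, and let $(c_j)$ be the $k$-fold tail sum of $(m_j)$, which is log-concave. Then $\hat m_{k-1}=c_{k-1}$, $\hat m_k=\sum_{i\ge0}c_{k+i}$ and $\hat m_{k+1}=\sum_{i,j\ge0}c_{k+1+i+j}$. Summing $c_{k+i}c_{k+j}\ge c_{k-1}c_{k+1+i+j}$ gives $\hat m_k^2\ge\hat m_{k-1}\hat m_{k+1}$, and $\hat m$ has no internal zeros.

Now apply the three mechanisms in turn on time steps of length $\Delta$. From state $k$, the one-step law differs from that of the chain by $O((1+k)^2\Delta^2)$. The state is bounded by its initial value plus the births, which is a Poisson variable. The total error is therefore $O(\Delta)$, and the claim follows as $\Delta\to0$.

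We also need that $1/Q$ is convex for $z>0$, where $Q=zP=\sum_{i\ge1}q_iz^i$. The coefficient of $z^n$ in $z^2(2Q'^2-QQ'')$ is at least

$$\sum_{i=1}^{n-1}q_iq_{n-i}\Big[3i(n-i)-\frac{n^2}{2}\Big].$$

Both factors are nonincreasing in $|i-n/2|$, and the bracketed terms sum to $n(n-1)/2\ge0$. By Chebyshev's sum inequality, the coefficient is nonnegative. Thus $(1/Q)''\ge0$.

**3. The key inequality.** Let $\epsilon=H/r$. We show that under (4), at every time and for every continuous $D\ge0$,

$$m_0\le\epsilon\sum_km_k\quad\Longrightarrow\quad m_1>(1+\epsilon)m_0. \tag{8}$$

For $0\le\lambda<1$, put $z=1-\lambda$ and $\Lambda(\lambda,a)=\ln E_ae^{-\lambda Y}=\ln P(z)$. Since $0<Y\le b$ before firing, $\Lambda$ is smooth in $\lambda$. Equation (5) gives

$$\partial_a\Lambda+\frac\lambda\tau\,\partial_\lambda\Lambda=-\lambda D+\frac{r\lambda}{1-\lambda}-\frac{rm_0}{Q(z)}.$$

Differentiate twice in $\lambda$. The term containing $D$ disappears, and the last term contributes a nonpositive amount by Derivation 2. Hence $W=\partial_\lambda^2\Lambda$ satisfies

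$$\partial_aW+\frac\lambda\tau\,\partial_\lambda W\le-\frac{2W}{\tau}+\frac{2r}{(1-\lambda)^3},\qquad W(\lambda,0)=0.$$

Along the characteristics, $\lambda$ increases with time. Integrating along them gives $W\le r\tau/z^3$. Taylor's formula for $\Lambda(0,a)$ about $\lambda$ then yields

$$\ln\frac{P(1)}{P(z)}\le\lambda\frac{P'(z)}{P(z)}+\frac{\lambda^2r\tau}{2z^3}. \tag{9}$$

Suppose that (8) fails, and let $\rho=1+\epsilon$. Log-concavity gives $m_{k+1}\le\rho m_k$ for all $k$. For $\rho z<1$, it follows that $P(z)\le m_0/(1-\rho z)$ and $P'\le\rho(P+zP')$.

Choose $\lambda=6\epsilon$. Then $z>0.9$ and $1-\rho z=5\epsilon+6\epsilon^2\ge5\epsilon\rho$. Therefore $P(z)\le P(1)/5$ and $P'/P\le1/(5\epsilon)$. Since $\epsilon H\tau\le1/64$, inequality (9) becomes

$$\ln5\le\frac65+\frac{18\,\epsilon H\tau}{z^3}\le\frac65+\frac{25}{64}<1.6 .$$

This contradicts $\ln5>1.6$ and proves (8).

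**4. The threshold, and part (a).** Set $b_0=\ln(r/f(0))$, so that $rm_0(0)=f(0)$. Since $f(0)\le H$, we have $b_0\ge\ln64>4$. Consider the equation

$$D=\max(G,0),\qquad G=\Big(r+\frac1\tau\Big)\frac{rm_1}{f}-r-\frac{f'}{f}, \tag{10}$$

where $m_1$ is computed from $D$. By (7), this is a Volterra equation with a Lipschitz constant that is bounded on compact sets of $(a,x)$. Picard iteration converges uniformly on such sets to a solution $D(a|x)$ that is jointly continuous and defined for all $a\ge0$.

Initially, $G(0)\ge4r-r-H>0$. As long as $G\ge0$, equations (6) and (10) show that $m_0$ and $f/r$ solve the same linear equation,

$$u'=(r+1/\tau)m_1-(r+D)u,$$

with the same initial value. Hence $rm_0=f$ and $\sum m_k=S$ up to and including any first zero of $G$. At such a zero we would have

$$m_0=\frac fr\le\epsilon S,\qquad \frac{m_1}{m_0}=\frac{r+f'/f}{r+1/\tau}\le1+\epsilon,$$

contrary to (8). Thus $G>0$ for all $a$, and the firing-time density is exactly $f$.

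Since $m_1\le S\le f/h_0$, we have $D\le(r+1/\tau)r/h_0+H$. Also $b_0\le\ln(r/h_0)$. It follows that $b$ is bounded by a constant $B$ independent of $a$ and $x$.

Spike times are stopping times for the input and the protocol's randomness. After each spike, $v=0$ and the future input is independent of the past. The next spontaneous ISI therefore has conditional density $f(\cdot|x)$ in both systems, and the protocol truncates it by the same rule. Induction on the number of spikes proves (a).

**5. Part (b).** Spontaneous spikes occur only at pulses, and every pulse with $A_i>B$ causes one. Fix an initial state. Almost surely, no pulse lands exactly on the threshold, and finitely many pulses precede spike $d+1$. The first $d+1$ spike times are thus determined by finitely many strict inequalities. Given the earlier outcomes, each inequality is continuous in the initial state, so nearby states give the same $d+1$ spike times. These times determine $x$, and $v=a=0$ after the last of them. The states then coincide.

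For the global statement, divide time into windows of length $T$. Independently, and with a fixed positive probability, each window contains exactly $d+1$ pulses, all with $A_i>B$. In such a window, every copy of the neuron fires at all of these pulses and nowhere between them. All copies then have the same state. The argument also applies with the pacemaker, since the pulses are less than $T$ apart.

**6. Part (c).** Without input, $Y'=D-Y/\tau$ at all times, so the neuron never fires. With the mean input, the voltage after a reset is $\bar U(a)=r\tau(1-e^{-a/\tau})$, and it suffices to prove $b>\bar U$. Since $Y\le b$, we have $HS\ge f=rE_ae^{-Y}\ge re^{-b}S$. Hence $b>4$, which settles the case $r\tau\le4$.

For the other case, let $X=U-\bar U$. For $n\ge2$, the $n$th cumulant of $X(w)$ is $(n-1)!\,r\tau(1-e^{-nw/\tau})$. If its variance $\varsigma^2$ is at least 3, its fourth moment is at most $3\varsigma^4+12\varsigma^2\le7\varsigma^4$. Hölder's inequality then gives

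$$E|X(w)|\ge\varsigma/\sqrt7. \tag{11}$$

Firing only removes nonnegative contributions from $E_aX^2$, so $(E_aX^2)'\le2rS-2E_aX^2/\tau$. Together with $f\le HS$ and $H\tau\le1$, this gives $E_aX^2/S\le2r\tau$.

Suppose that $H\tau\le1/300$ and $b(a)\le\bar U(a)$, so that $r\tau>\bar U(a)>4$. Put $w=\min(a,3\tau)$ and condition on survival to time $a-w$. Write $X(a)=R+V$, where $R=e^{-w/\tau}X(a-w)$, and $V$ is independent of the past and distributed as $X(w)$.

If $w=a$, then $R=0$ and $\varsigma^2\ge\bar U(a)>4$. If $w=3\tau$, then $\varsigma^2=r\tau(1-e^{-6})>3$ and $ER^2\le2e^{-6}r\tau$. In both cases (11) applies and $\|R\|_2\le0.071\varsigma$.

The event $X(a)>0$ forces a spike in $(a-w,a]$, so its conditional probability is at most $Hw\le0.01$. Since $V$ is centered, the Cauchy-Schwarz inequality gives

$$0.188\,\varsigma<\tfrac12E|V|=EV_+\le E|R|+0.1\,\|X(a)\|_2\le0.179\,\varsigma .$$

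This contradiction proves (c).

**7. The corollary.** Take $d=N$ and pad the initial history with zero intervals, so that $x$ determines the record so far. The preparation is then described by a measurable density $f(\cdot|x)$. Let $\nu$ be the sum of the laws of its histories before the $N$ intervals, under the given protocol. For any other density $\tilde f$, coupling the intervals one at a time bounds the total variation distance between the records by

$$\int\|f(\cdot|x)-\tilde f(\cdot|x)\|_1\,\nu(dx).$$

This integral can be made arbitrarily small with $\tilde f$ satisfying (1). First, by separability of $L^1$, approximate $x\mapsto f(\cdot|x)$ by a map with finitely many values. Next, by regularity of $\nu$, replace the indicators of its level sets by continuous nonnegative weights that sum to one. Finally, approximate each of the finitely many densities by a finite mixture of laws $|c_j+\sigma\eta|$ with one small $\sigma$. This is possible because the logistic kernel is an approximate identity and translation is continuous in $L^1$.

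Condition (1) is preserved by these mixtures. By (a), the law of the preparation's record is therefore a limit, in total variation, of laws produced by neurons of the theorem. The bound $\alpha$ passes to the limit.

**8. The proposition.** Take (2) with $\sigma=1/H$ and constant $F=\tau+6/H$. Its hazard rate tends to $H$, and spikes occur only at pulses, so $r\ge H$. This suffices when $H\tau<12$.

Otherwise, let $w=12/H\le\tau$. The neuron fires in $(\tau,\tau+w]$ with probability at least $0.99$. Let $J$ be the sum of the $A_i$ in that window, so that $EJ=rw$. Since $e^{a/\tau}b$ is nondecreasing, firing in the window implies $0<b(\tau)-U(\tau)\le eJ$.

The variance of $U(\tau)$ is $\varsigma^2=r\tau(1-e^{-2})>3$. Let $\tilde U$ be an independent copy of $U$. Split according to whether both copies fire in the window, which fails with probability at most $0.02$. By (11) and the Jensen and Cauchy-Schwarz inequalities,

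$$\frac{\varsigma}{\sqrt7}\le E|U(\tau)-\tilde U(\tau)|\le2e\,rw+0.2\,\varsigma .$$

Hence $\varsigma\le370\,r/H$, which gives $r\ge6\times10^{-6}H^2\tau$.
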